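\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\def\L{{\mathcal L}}
\def\K{{\mathcal K}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{M-ideals, \MakeLowercase{o}--O type spaces, and norm attainment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 Mathematics Subject Classification: 46B04, 46B10, 46B25.}

\begin{abstract}
Perfekt proved, under an approximation assumption and several topological hypotheses, that a space $M_0$ given by a little-$o$ condition is an M-ideal in the matching big-$O$ space $M \simeq M_0^{**}$. We replace these hypotheses by conditions which are necessary and sufficient. In particular, an arbitrary Banach space $Z$ is an M-ideal in its bidual if and only if every $z^{**} \in Z^{**}$ with $\|z^{**}\| > \dist(z^{**}, Z)$ attains its norm. It follows that $M_0$ is M-embedded even when the approximation assumption fails, and we determine exactly when it remains an M-ideal in $M$. The extension is strict: the spaces covered by the earlier theorem are precisely the subspaces of $c_0$-sums of separable reflexive spaces, and $K(\ell^2)$ is not isomorphic to any of them.
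\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to find the exact condition under which a little-$o$ space is M-embedded, that is, an M-ideal in its bidual. The condition is one of norm attainment. It requires neither separability nor a topology on the parameters of the little-$o$ condition, and it characterizes M-embedded spaces in the way that James's theorem characterizes reflexive spaces.

M-ideals were introduced by Alfsen and Effros \cite{AE}, and the theory of M-embedded spaces goes back to Harmand and Lima \cite{HL}. Such spaces are proximinal in their biduals and have Pe\l czy\'nski's properties (u) and (V); our general reference is \cite{HWW}. Many examples consist of functions which vanish at infinity in some sense, see \cite{BR, KW, DW}. The most general result of this kind known to us is due to Perfekt \cite{Perf17}, building on \cite{Perf13}. It covers vanishing mean oscillation, little M\"obius invariant spaces and little H\"older spaces, and it was applied to the Bourgain--Brezis--Mironescu space in \cite{DGPSS}.

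We recall its setting. Let $X$ and $Y$ be Banach spaces, $X$ reflexive, and let $\L \subset B(X,Y)$ be a family of operators carrying a topology. Put
\[
\norm{x}_M = \sup_{L \in \L} \norm{Lx}, \qquad
\varlimsup_{L \to \infty} \norm{Lx} = \inf_{\K \subset \L \text{ compact}} \ \sup_{L \notin \K} \norm{Lx},
\]
where $\sup \emptyset = 0$, and
\begin{align*}
M(X,\L) &= \{x \in X : \norm{x}_M < \infty\}, \\
M_0(X,\L) &= \{x \in M(X,\L) : \varlimsup_{L \to \infty} \norm{Lx} = 0\}.
\end{align*}
It is always understood that $(M(X,\L), \norm{\cdot}_M)$ is a Banach space continuously contained in $X$. Two further assumptions are made in \cite{Perf13, Perf17} and, with minor changes, in \cite{DGPSS}.

\begin{assumption} \label{as:A}
Each $x \in M(X,\L)$ is the weak limit in $X$ of a sequence $(x_n)$ in $M_0(X,\L)$ with $\norm{x_n}_M \leq \norm{x}_M$.
\end{assumption}

\begin{assumption} \label{as:B}
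$X$ is separable and $M(X,\L)$ is dense in $X$. The space $\L$ is Hausdorff, locally compact and $\sigma$-compact, and $L \mapsto Lx$ is continuous for each $x \in X$.
\end{assumption}

Under these assumptions Perfekt showed that $M(X,\L)$ is canonically the bidual of $M_0(X,\L)$, that $M_0(X,\L)$ is an M-ideal in it, and that the distance from $x$ to $M_0(X,\L)$ is $\varlimsup_{L \to \infty} \norm{Lx}$.

We keep only the following data. Let $M$ be a real or complex dual Banach space with a fixed isometric predual $M_* \subset M^*$. Let $q$ be a seminorm on $M$ with $q \leq \norm{\cdot}$, which plays the role of the upper limit. Set
\[
M_0 = \ker q, \qquad M_1 = \text{the weak$^*$ closure of $M_0$ in $M$}.
\]
The canonical map $I \colon M_0^{**} \to M$ is the adjoint of the restriction map $R \colon M_* \to M_0^*$. We say that $x \in M$ attains its norm if $p(x) = \norm{x}$ for some $p$ in the closed unit ball $B_{M_*}$. Consider the conditions
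\begin{itemize}
\item[(N)] every $x \in M$ with $\norm{x} > q(x)$ attains its norm;
\item[(S)] if $p \in M_*$ and $|p(x)| \leq q(x)$ for all $x \in M$, then $p = 0$.
\end{itemize}
Our main result is the following.

\begin{theorem} \label{thm:main}
Suppose that {\rm (N)} holds. Then
\begin{enumerate}
\item $M_0$ is M-embedded, $I$ is an isometry of $M_0^{**}$ onto $M_1$, and $\dist(x, M_0) = q(x)$ for all $x \in M_1$;
\item $M_1 = M$ if and only if {\rm (S)} holds;
\item $M_0$ is an M-ideal in $M$ if and only if $M_1$ is an M-summand of $M$.
\end{enumerate}
Conversely, if $I$ is an isometry onto $M$, $M_0$ is an M-ideal in $M$, and $\dist(\cdot, M_0) = q$, then {\rm (N)} and {\rm (S)} hold.
\end{theorem}

Thus the three conclusions of \cite{Perf13, Perf17} hold together if and only if (N) and (S) do. Taking $M = Z^{**}$ and $q = \dist(\cdot, Z)$, we see that the theorem accounts for every M-embedded space.

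\begin{corollary} \label{cor:james}
For any Banach space $Z$ the following are equivalent.
\begin{enumerate}
\item $Z$ is M-embedded.
\item Every extreme point of $B_{Z^{***}}$ lies in $Z^* \cup Z^\perp$.
\item Every $z^{**} \in Z^{**}$ with $\|z^{**}\| > \dist(z^{**}, Z)$ attains its norm on $B_{Z^*}$.
\end{enumerate}
\end{corollary}

\begin{remark}
The implications $(1) \Rightarrow (2) \Rightarrow (3)$ are elementary and known, see for instance \cite[Proposition 10]{Rao}. We have not found either converse in the literature.
\end{remark}

For the spaces $M(X,\L)$, condition (N) amounts to the fact that a supremum over a compact set is attained. This lets us drop Assumption~\ref{as:A} and nearly all of Assumption~\ref{as:B}.

\begin{corollary} \label{cor:oO}
Let $M = M(X,\L)$ and $q(x) = \varlimsup_{L \to \infty} \norm{Lx}$. Suppose only that $L \mapsto \norm{Lx}$ is upper semicontinuous for each $x \in M$. Then $M$ has a natural predual for which {\rm (N)} holds. In particular, $M_0(X,\L)$ is M-embedded. Moreover, the following are equivalent, and they imply that $M_0(X,\L)$ is an M-ideal in $M$.
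\begin{enumerate}
\item Assumption~\ref{as:A} holds.
\item Each $x \in M$ is the weak limit in $X$ of a bounded sequence $(x_n)$ in $M$ with $q(x_n) \to 0$.
\item Condition {\rm (S)} holds.
\item $I$ maps $M_0(X,\L)^{**}$ onto $M$.
\end{enumerate}
\end{corollary}

\begin{remark}
In (2) the approximants need not satisfy the little-$o$ condition, and their norms may exceed $\norm{x}_M$. When Assumption~\ref{as:A} fails, $M_0$ need not be an M-ideal in $M$, so part (3) of Theorem~\ref{thm:main} is a real restriction. For example, let $X = Y$ be the Euclidean plane, and let the discrete family $\L$ consist of the identity and the maps $(s,t) \mapsto (1 - 1/n)(0,t)$, $n \geq 2$. Then $M = X$ isometrically and $M_0$ is a line, which is not an M-ideal.
\end{remark}

One may ask whether a clever choice of $X$ and $\L$ would bring every separable M-embedded space under the theorem of \cite{Perf17}. It would not, even after renorming.

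\begin{theorem} \label{thm:class}
A Banach space is isometric to a space $M_0(X,\L)$ satisfying Assumptions~\ref{as:A} and~\ref{as:B} if and only if it is isometric to a closed subspace of $(\sum_{n \geq 1} X_n)_{c_0}$ for some separable reflexive spaces $X_n$. The space $K(\ell^2)$ of compact operators is not isomorphic to any such space.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} does apply to $K(\ell^2) \subset B(\ell^2)$, with $q$ the essential norm $\norm{\cdot}_e$: if $\norm{T} > \norm{T}_e$, then $\norm{T}^2$ is an eigenvalue of $T^*T$. The embedding in Theorem~\ref{thm:class} is analogous to the embedding of the little Bloch space into $c_0$ by Kalton and Werner \cite{KW}, and it does not use Assumption~\ref{as:A}. Since subspaces and $c_0$-sums of M-embedded spaces are M-embedded \cite{HL}, it gives a second proof that $M_0(X,\L)$ is M-embedded under Assumption~\ref{as:B} alone.
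\end{remark}

Our last corollary concerns operators. A pair $(X,Y)$ has the \emph{compact perturbation property} if every $T \in B(X,Y)$ with $\norm{T} > \norm{T}_e$ attains its norm on $B_X$; see \cite{GMPZ, HK}. By a result of W.~Werner \cite{WW}, this holds when $X$ is reflexive and $K(X,Y)$ is an M-ideal in $B(X,Y)$. Han and Kim \cite{HK} showed that the converse fails in general. For reflexive pairs, the compact approximation property is enough to restore it.

\begin{corollary} \label{cor:cpp}
Let $X$ and $Y$ be reflexive. If $(X,Y)$ has the compact perturbation property, then $K(X,Y)$ is M-embedded. If $X$ or $Y$ has the compact approximation property, then $(X,Y)$ has the compact perturbation property if and only if $K(X,Y)$ is an M-ideal in $B(X,Y)$.
\end{corollary}

The main step in our proof is to deduce from (N) that $B_{M^*}$ is the \emph{norm} closed convex hull of $B_{M_*}$ and the functionals dominated by $q$. For separable $M_*$ this follows from Simons' inequality \cite{Simons}, by the methods of Godefroy \cite{God} and of Fonf and Lindenstrauss \cite{FL}. In that case the identification of $M_0^{**}$ is also an instance of the theorem of Petunin and Plichko \cite{PP}. One-sided versions of James's theorem in a similar spirit are proved in \cite{COP, Ori}. We treat arbitrary $M_*$ by a separable reduction, which rests on a local form of James's theorem.

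Section 2 collects facts about M-ideals and two classical lemmas. Section 3 contains the proof of the main theorem. The corollaries and Theorem~\ref{thm:class} are proved in Section 4.

\section{Definitions and preliminaries}

\subsection{M-ideals}
A closed subspace $J$ of a Banach space $W$ is an M-summand if $W = J \oplus_\infty J'$ for some subspace $J'$, and an M-ideal if $W^* = J^\# \oplus_1 J^\perp$ for some subspace $J^\#$. We use three standard facts.
\begin{itemize}
\item[(M1)] $Z$ is M-embedded if and only if the canonical decomposition $Z^{***} = Z^* \oplus Z^\perp$ is an $\ell^1$-sum \cite[III.1.2]{HWW}.
\item[(M2)] M-summands are M-ideals, and an M-ideal of an M-ideal of $W$ is an M-ideal of $W$ \cite[I.1.17]{HWW}.
\item[(M3)] If $J$ is an M-ideal in $W$, then each $f \in J^*$ has a unique norm preserving extension $\tilde f \in W^*$, and $f \mapsto \tilde f$ is a linear isometry onto $J^\#$ \cite[I.1.12]{HWW}.
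\end{itemize}

\subsection{Functionals dominated by $q$}
Let
\[
D = \{\psi \in M^* : |\psi(x)| \leq q(x) \text{ for all } x \in M\}.
\]
This is an absolutely convex, weak$^*$ compact subset of $B_{M^*} \cap M_0^\perp$, and $q(x) = \max_{\psi \in D} |\psi(x)|$ by the Hahn--Banach theorem. For real scalars we also need the Mazur--Orlicz theorem \cite{MO}: for each nonempty convex set $V \subset M$ there is $\psi \in D$ with $\inf_V \psi = \inf_V q$.

\subsection{Two lemmas from the proof of James's theorem}
In this subsection the scalars are real. Given a bounded sequence $(u_n)_{n \geq 1}$ in $M$, we write $C_m$ for the norm closed convex hull of $\{u_n : n > m\}$, $m \geq 0$, and
\[
\Lambda = \{y \in M : p(y) \leq \varlimsup_n p(u_n) \text{ for all } p \in M_*\}.
\]
If $h_m \in C_m$ for all $m$, then $\varlimsup_m p(h_m) \leq \varlimsup_n p(u_n)$ for $p \in M_*$. Hence every weak$^*$ cluster point of $(h_m)$ lies in $\Lambda$; in particular $\Lambda \neq \emptyset$. Note also that $p(y) = \lim_n p(u_n)$ for $y \in \Lambda$ whenever this limit exists.

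The first lemma is the construction behind Simons' inequality \cite{Simons}, arranged as in \cite{Oja}. The second is due to Pryce \cite{Pryce}. We prove them in the form that we need.

\begin{lemma} \label{lem:simons}
Let $F \colon C_0 \to [0,\infty)$ and $\varepsilon > 0$. There are points $h_m \in C_m$, $m \geq 0$, with the following property. If $a \leq F$ is an affine function on $C_0$ with $a(h_0) = F(h_0)$, then $a(h_m) \geq F(h_0) - \varepsilon$ for all $m$.
\end{lemma}

\begin{proof}
We choose $g_{k+1} \in C_k$ recursively for $k \geq 0$. With $v_k = \sum_{n=1}^k 2^{-n} g_n$, we require that
\[
F(v_k + 2^{-k} g_{k+1}) \leq F(v_k + 2^{-k} g) + 2^{-2k-1}\varepsilon \quad \text{for all } g \in C_k.
\]
Put $h_m = \sum_{n > m} 2^{m-n} g_n \in C_m$. Then $h_0 = v_k + 2^{-k} h_k$ and $2h_k = g_{k+1} + h_{k+1}$. Taking $g = h_k$, we find for $a$ as in the statement that
\[
a(v_k + 2^{-k} g_{k+1}) \leq F(h_0) + 2^{-2k-1}\varepsilon = a(v_k + 2^{-k} h_k) + 2^{-2k-1}\varepsilon.
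\]
Thus $a(g_{k+1}) \leq a(h_k) + 2^{-k-1}\varepsilon$, and so $a(h_{k+1}) \geq a(h_k) - 2^{-k-1}\varepsilon$. Now sum over $k$.
\end{proof}

\begin{lemma} \label{lem:pryce}
Let $S \subset M$ be separable. After replacing $(u_n)$ by a subsequence, we have $\norm{w + y} = \norm{w + y'}$ for all $w \in S$ and $y, y' \in \Lambda$.
\end{lemma}

\begin{proof}
Let $(w_j)$ list each point of a countable dense subset of $S$ infinitely often. Put $N_0 = \mathbb{N}$. Given an infinite set $N_{j-1}$, let
\[
s_j = \sup_{p \in B_{M_*}} \Big( p(w_j) + \varlimsup_{n \in N_{j-1}} p(u_n) \Big).
\]
Choose $p_j \in B_{M_*}$ and an infinite set $N_j \subset N_{j-1}$ along which $p_j(w_j + u_n)$ converges to a number larger than $s_j - 1/j$. Pass to a diagonal subsequence. Every $y$ in the corresponding set $\Lambda$ satisfies $s_j - 1/j \leq \norm{w_j + y} \leq s_j$ for all $j$. This proves the claim on a dense subset of $S$, and hence on $S$.
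\end{proof}

\section{Proof of the main theorem}
We begin with the local form of James's theorem. It is not new; see Moors and White \cite{MW} for a version concerning subdifferentials of convex functions. We include a proof for completeness.

\begin{lemma} \label{lem:local}
Let $M$ be real, and suppose that all elements in a norm neighbourhood of $x \in M$ attain their norms. If $\varphi \in B_{M^*}$ and $\varphi(x) = \norm{x}$, then $\varphi \in M_*$.
\end{lemma}

\begin{proof}
Choose $r > 0$ so that all elements of $x + 2rB_M$ attain their norms, and suppose that $\varphi \notin M_*$. Then there are $\Theta \in rB_{M^{**}}$ and $\theta > 0$ such that $\Theta$ vanishes on $M_*$ and $\Theta(\varphi) < -\theta$. Applying Goldstine's theorem alternately to $\Theta$ and to $\varphi$, we choose $u_n \in rB_M$ and $p_n \in B_{M_*}$ with
\begin{align*}
\varphi(u_n) &< -\theta, & |p_j(u_n)| &< 1/n \quad (j < n), \\
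p_n(x) &> \norm{x} - 1/n, & p_n(u_j) &< -\theta \quad (j \leq n).
\end{align*}
Keeping $(p_n)$ fixed, replace $(u_n)$ by the subsequence which Lemma~\ref{lem:pryce} provides for $S = x - C_0$. Then the function
\[
F(h) = \norm{x - h + y}, \quad h \in C_0,
\]
does not depend on the choice of $y \in \Lambda$. Since $\lim_n p_j(u_n) = 0$, every $p_j$ vanishes on $\Lambda$. If $h$ is a finite convex combination of the $u_j$, it follows that
\[
F(h) \geq \varliminf_n p_n(x - h) \geq \norm{x} + \theta.
\]
By continuity, $F \geq \norm{x} + \theta$ on $C_0$.

Let $(h_m)$ be given by Lemma~\ref{lem:simons} with $\varepsilon = \theta/2$. Only now do we fix $y \in \Lambda$, namely as a weak$^*$ cluster point of $(h_m)$. As $\norm{y - h_0} \leq 2r$, the element $x - h_0 + y$ attains its norm at some $p \in B_{M_*}$. The affine function $a(h) = p(x - h + y)$ satisfies $a \leq F$ and $a(h_0) = F(h_0)$. Therefore
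\[
p(x) + p(y - h_m) \geq \norm{x} + \theta/2, \quad m \geq 0.
\]
But $0$ is a cluster point of the numbers $p(y - h_m)$, so $p(x) > \norm{x}$, which is impossible.
\end{proof}

The next proposition is the heart of the argument.

\begin{proposition} \label{prop:decomp}
Suppose that {\rm (N)} holds. For each $\varphi \in M^*$ and $\varepsilon > 0$ there are $p \in M_*$, $\psi \in D$ and $t \geq 0$ such that
\begin{equation} \label{eq:decomp}
\varphi = p + t\psi, \qquad \norm{p} + t \leq \norm{\varphi} + \varepsilon.
\end{equation}
\end{proposition}

\begin{proof}
Passing to real parts of functionals, we may assume that the scalars are real. It is enough to show that
\begin{equation} \label{eq:hull}
B_{M^*} \subset \overline{\co}^{\,\norm{\cdot}} (B_{M_*} \cup D).
\end{equation}
Indeed, starting from $\varphi_0 = \varphi$, we can then write $\varphi_{n-1} = p_n + t_n\psi_n + \varphi_n$ with $p_n \in M_*$, $\psi_n \in D$, $t_n \geq 0$, $\norm{p_n} + t_n \leq \norm{\varphi_{n-1}}$ and $\norm{\varphi_n} \leq 2^{-n}\varepsilon$. Summation gives \eqref{eq:decomp}, because $D$ is closed and convex.

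Suppose that $\varphi \in B_{M^*}$ violates \eqref{eq:hull}. Then there are $\Theta \in M^{**}$ and numbers $\beta < \alpha$ with
\[
\Theta(\varphi) > \alpha, \qquad \Theta < \beta \ \text{ on } B_{M_*} \cup D.
\]
The closed convex set
\[
A = \{u \in M : \varphi(u) \geq \alpha, \ q(u) \leq \beta\}
\]
is contained in the open set $\{u : \norm{u} > q(u)\}$. By (N), we may fix for each $u \in A$ some $p_u \in B_{M_*}$ with $p_u(u) = \norm{u}$, and Lemma~\ref{lem:local} applies at every point of $A$.

\emph{Step 1.} For each finite set $G \subset B_{M_*}$ there is $u \in A$ such that $\norm{u} \leq \norm{\Theta}$ and $p(u) < \beta$ for all $p \in G$.

To see this, consider the convex set
\[
V = \{u \in M : \norm{u} \leq \norm{\Theta}, \ \varphi(u) > \alpha, \ p(u) < \beta \text{ for } p \in G\}.
\]
By Goldstine's theorem, $\Theta$ lies in the $\sigma(M^{**}, M^*)$-closure of $V$. If $q \geq \beta$ on $V$, the Mazur--Orlicz theorem gives $\psi \in D$ with $\psi \geq \beta$ on $V$. Then $\Theta(\psi) \geq \beta$, contrary to the choice of $\Theta$. Hence $V$ meets $A$.

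\emph{Step 2.} We construct a bounded sequence $(u_n)$ in $A$. Let $E_0 = \emptyset$. Given the finite set $E_{n-1} \subset A$, obtain $u_n$ from Step 1 with $G = \{p_w : w \in E_{n-1}\}$. Then let $E_n$ consist of the convex combinations of $u_1, \ldots, u_n$ with coefficients in $\frac{1}{n!}\mathbb{Z}$. The sets $E_n$ increase, and their union $E$ is dense in $C_0 \subset A$. The set
\[
\Gamma = \{p \in B_{M_*} : \varlimsup_n p(u_n) \leq \beta\}
\]
is convex and norm closed, hence weakly closed in $M_*$. By construction it contains $p_w$ for every $w \in E$.

\emph{Step 3.} Every $h \in C_0$ attains its norm at a point of $\Gamma$.

Choose $w_j \in E$ with $w_j \to h$. Then $p_{w_j}(h) \to \norm{h}$. Let $\chi \in B_{M^*}$ be a $\sigma(M^*, M)$-cluster point of $(p_{w_j})$. Since $\chi(h) = \norm{h}$, Lemma~\ref{lem:local} shows that $\chi \in M_*$. On $M_*$ the topology $\sigma(M^*, M)$ is the weak topology, so $\chi \in \Gamma$.

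\emph{Step 4.} Apply Lemma~\ref{lem:simons} with $F = \norm{\cdot}$ and $\varepsilon = (\alpha - \beta)/2$ to obtain $(h_m)$. By Step 3 there is $p \in \Gamma$ with $p(h_0) = \norm{h_0} \geq \varphi(h_0) \geq \alpha$. Taking $a = p$ in the lemma, we get
\[
\frac{\alpha + \beta}{2} \leq \varlimsup_m p(h_m) \leq \varlimsup_n p(u_n) \leq \beta.
\]
This contradiction proves \eqref{eq:hull}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (N).

(1) Given $f \in M_0^*$, apply \eqref{eq:decomp} to a norm preserving extension $\varphi \in M^*$. Since $\psi$ vanishes on $M_0$, we obtain $Rp = f$ and $\norm{p} \leq \norm{f} + \varepsilon$. Thus $R$ maps the open unit ball of $M_*$ onto that of $M_0^*$. Its adjoint $I$ is therefore an isometry onto $(\ker R)^\perp = M_1$, and it is the identity on $M_0$.

Let $\Phi \in M_0^{***}$. Extend $\Phi \circ I^{-1}$ from $M_1$ to $\varphi \in M^*$ with $\norm{\varphi} = \norm{\Phi}$, and apply \eqref{eq:decomp}. Then
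\[
\Phi = p \circ I + t\, \psi \circ I.
\]
Here $p \circ I$ is the element $Rp$ of $M_0^* \subset M_0^{***}$, while $\psi \circ I$ annihilates $M_0$. So this is the canonical decomposition of $\Phi$, and the norms of its two parts add up to at most $\norm{p} + t \leq \norm{\Phi} + \varepsilon$. As $\varepsilon$ is arbitrary, (M1) shows that $M_0$ is M-embedded.

If $\Phi$ annihilates $M_0$, the first part vanishes. Hence $|\Phi(\xi)| \leq \norm{\Phi} q(I\xi)$ for all $\xi \in M_0^{**}$. Taking the supremum over such $\Phi$ of norm at most one gives $\dist(x, M_0) \leq q(x)$ for $x \in M_1$. The opposite inequality holds because $q(x) = q(x - z) \leq \norm{x - z}$ for $z \in M_0$.

(2) Elements of $D$ vanish on $M_0$, so $M_1 = M$ implies (S). Conversely, assume (S). The subspace $W = \bigcup_{t > 0} tD$ of $M^*$ then satisfies $W \cap M_* = \{0\}$. If $\varphi \in W \cap B_{M^*}$, it follows that $p = 0$ in \eqref{eq:decomp}, so that $\varphi \in (1 + \varepsilon) D$ for every $\varepsilon > 0$. Thus $W \cap B_{M^*} = D$, and $W$ is weak$^*$ closed by the Krein--\v{S}mulian theorem. The preannihilator of $W$ is $\ker q = M_0$, so $W = M_0^\perp$. Hence $M_0^\perp \cap M_* = \{0\}$, which means that $M_1 = M$.

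(3) By part (1), $M_0$ is an M-ideal in $M_1$. If $M_1$ is an M-summand of $M$, then $M_0$ is an M-ideal in $M$ by (M2).

Suppose instead that $M_0$ is an M-ideal in $M$. In the notation of (M3), define $Q \colon M \to M_1$ by $Qx = I\xi$, where $\xi(f) = \tilde f(x)$ for $f \in M_0^*$. The decomposition $M^* = M_0^\# \oplus_1 M_0^\perp$ gives
\begin{equation} \label{eq:max}
\norm{x} = \max\{\norm{Qx}, \dist(x, M_0)\}, \quad x \in M.
\end{equation}
Both $\tilde f|_{M_1}$ and $I\eta \mapsto \eta(f)$, $\eta \in M_0^{**}$, are norm preserving extensions of $f$ to $M_1$. They coincide by (M3). Hence $Q$ is a contractive projection onto $M_1$.

Let $w \in \ker Q$ and $y \in M_1$. By \eqref{eq:max}, $\norm{z + w} \leq \max\{\norm{z}, \norm{w}\}$ for $z \in M_0$. By part (1) and Goldstine's theorem, $y$ is a weak$^*$ limit of elements $z \in M_0$ with $\norm{z} \leq \norm{y}$. Therefore
\[
\norm{w \pm y} \leq \max\{\norm{y}, \norm{w}\}.
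\]
On the other hand $\norm{w + y} \geq \norm{Q(w + y)} = \norm{y}$, and if $\norm{w} > \norm{y}$, then $\norm{w + y} \geq 2\norm{w} - \norm{w - y} \geq \norm{w}$. Thus $M = M_1 \oplus_\infty \ker Q$.

It remains to prove the converse statement. If $I$ is a surjective isometry, then so is $R$, and we may identify $M_*$ with $M_0^*$ and $M$ with $M_0^{**}$. Condition (S) is then clear, and $M^* = M_* \oplus_1 M_0^\perp$ by (M1). Let $\norm{x} > q(x) = \dist(x, M_0)$. Write a norming functional of $x$ as $p + \psi$, where $p \in M_*$, $\psi \in M_0^\perp$ and $\norm{p} + \norm{\psi} = 1$. The inequality $\norm{x} \leq \norm{p}\norm{x} + \norm{\psi} q(x)$ forces $\psi = 0$. This proves (N).
\end{proof}

\section{Proofs of the remaining results}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:james}]
An extreme point of the unit ball of an $\ell^1$-sum lies in one of the summands, so (1) implies (2). By the Krein--Milman theorem, each $z^{**}$ attains its norm at an extreme point of $B_{Z^{***}}$. This point cannot lie in $Z^\perp$ if $\|z^{**}\| > \dist(z^{**}, Z)$, so (2) implies (3). Finally, (3) is condition (N) for $M = Z^{**}$, $M_* = Z^*$ and $q = \dist(\cdot, Z)$, and Theorem~\ref{thm:main} gives (1).
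\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:oO}]
The ball $B_M$ is a bounded, closed and convex subset of $X$, hence weakly compact. By the Dixmier--Ng theorem \cite{Ng}, $M$ is isometrically the dual of the space $M_*$ of functionals whose restrictions to $B_M$ are continuous for the weak topology of $X$; compare \cite{DGPSS}. On bounded subsets of $M$, this topology agrees with the weak$^*$ topology. Since $M_*$ contains the restrictions of the elements of $X^*$, the map $I$ is the one considered in \cite{Perf13, Perf17}.

Suppose that $\norm{x}_M > q(x)$. Then $\sup_{L \notin \K} \norm{Lx} < \norm{x}_M$ for some compact set $\K$. By upper semicontinuity there is $L \in \K$ with $\norm{Lx} = \norm{x}_M$. If $y^* \in B_{Y^*}$ norms $Lx$, then $x$ attains its norm at $y^* \circ L \in B_{M_*}$. Thus (N) holds.

Clearly (1) implies (2). If (2) holds and $p \in M_* \cap D$, then $|p(x)| = \lim_n |p(x_n)| \leq \lim_n q(x_n) = 0$ for every $x$, which is (3). Theorem~\ref{thm:main} shows that (3) implies (4), and that $M_0$ is then an M-ideal in $M$. If (4) holds, Goldstine's theorem places each $x \in M$ in the weak closure in $X$ of the convex set $\{z \in M_0 : \norm{z}_M \leq \norm{x}_M\}$. This is also its norm closure in $X$, and (1) follows.
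\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cpp}]
Take $M = B(X,Y)$, $M_* = X \widehat\otimes_\pi Y^*$ and $q = \norm{\cdot}_e$, so that $M_0 = K(X,Y)$. An operator which attains its norm on $B_X$ attains it at an elementary tensor in $B_{M_*}$. The compact perturbation property therefore implies (N), and $K(X,Y)$ is M-embedded.

If $X$ or $Y$ has the compact approximation property, then every $T \in M$ is a limit of compact operators, uniformly on compact sets. This convergence implies weak$^*$ convergence, since every element of $M_*$ can be written as $\sum x_n \otimes y_n^*$ with $x_n \to 0$ and $\sum \norm{y_n^*} < \infty$. Hence $M_1 = M$, and (N) implies that $K(X,Y)$ is an M-ideal in $B(X,Y)$.

For the converse we use the result of \cite{WW}, recalled in \cite[Section 2]{HK}: if $K(X,Y)$ is an M-ideal in $B(X,Y)$ and $\norm{T} > \norm{T}_e$, then $T^*$ attains its norm. As $X$ is reflexive, so does $T$.
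\end{proof}

\subsection{The scope of Assumptions~\ref{as:A} and~\ref{as:B}}
The last part of the following proof relies on the unboundedness of triangular truncation, a tool brought to the study of matrix spaces by Kwapie\'n and Pe\l czy\'nski \cite{KP}.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Suppose that Assumption~\ref{as:B} holds. Choose compact sets $\emptyset = \K_0 \subset \K_1 \subset \cdots$ such that every compact subset of $\L$ lies in one of them, and $c > 0$ such that $c\norm{x}_X \leq \norm{x}_M$. By the uniform boundedness principle,
\[
\norm{x}_n = \max\Big\{ \frac{c}{n} \norm{x}_X, \ \sup_{L \in \K_n \setminus \K_{n-1}} \norm{Lx} \Big\}
\]
is an equivalent norm on $X$. For $x \in M_0(X,\L)$ we have $\sup_n \norm{x}_n = \norm{x}_M$ and $\norm{x}_n \to 0$. So $x \mapsto (x, x, \ldots)$ embeds $M_0(X,\L)$ isometrically into the $c_0$-sum of the spaces $(X, \norm{\cdot}_n)$.

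Conversely, let $Z$ be a closed subspace of $G = (\sum X_n)_{c_0}$, where the $X_n$ are separable and reflexive. Then $G^* = (\sum X_n^*)_{\ell^1}$ is separable and $G^{**} = (\sum X_n)_{\ell^\infty}$. Let $f_k = (f_{k,n})_n$, $k \geq 1$, be dense in the unit ball of $Z^\perp \subset G^*$, and put
\[
w_n = 2^{-n} + \sum_k 2^{-k} \norm{f_{k,n}}.
\]
Let $Y$ be the space of sequences $x = (x_n)$, $x_n \in X_n$, for which $\norm{x}_Y^2 = \sum w_n \norm{x_n}^2$ is finite. It is separable and reflexive, and it contains $G^{**}$ continuously, since $\sum w_n \leq 2$. Each $f_k$ is bounded on $Y$, because $\sum_n \norm{f_{k,n}}^2 / w_n \leq 2^k$. Let $X$ be the closure of $Z$ in $Y$, and define $L_n \colon X \to Y$ by
\[
L_n x = w_n^{-1/2} (0, \ldots, 0, x_n, 0, \ldots), \quad \text{so that } \norm{L_n x}_Y = \norm{x_n}.
\]
Let $\L$ be the set of nonzero $L_n$, with the discrete topology. Then $M(X,\L) = X \cap G^{**}$, with the norm of $G^{**}$. The $f_k$ vanish on $X$, so $M(X,\L) \subset Z^{\perp\perp}$. In the other direction, each $x \in Z^{\perp\perp}$ is a weak$^*$ limit of a net in $\{z \in Z : \norm{z}_G \leq \norm{x}_{G^{**}}\}$. The net is bounded in $Y$ and converges weakly in each coordinate, so it converges weakly in $Y$. By convexity, $x$ is the limit in $Y$ of a sequence from the same set. Thus $M(X,\L) = Z^{\perp\perp}$ and $M_0(X,\L) = Z^{\perp\perp} \cap G = Z$, and both assumptions hold.

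Finally, suppose that $K(\ell^2)$ embeds isomorphically into such a space $G$. Then there are $c > 0$ and operators $T_n \colon K(\ell^2) \to X_n$ with
\[
c\norm{A} \leq \sup_n \norm{T_n A} \leq \norm{A}, \qquad \norm{T_n A} \to 0, \quad A \in K(\ell^2).
\]
Let $\mathcal{A}_m$ be the space of finitely supported matrices with support in $[m,\infty)^2$. For fixed $n$, the norm of $T_n$ on $\mathcal{A}_m$ tends to $0$ as $m \to \infty$. Otherwise there would be matrices $A_k$ of norm one, supported in disjoint diagonal blocks, with $\inf_k \norm{T_n A_k} > 0$. They are equivalent to the unit vector basis of $c_0$, and this contradicts the fact that every operator from $c_0$ to a reflexive space is compact.

Starting from $n_0 = 0$ and $i_1 = 1$, we can therefore choose $n_k > n_{k-1}$ and $i_{k+1} > i_k$ alternately, so that $\norm{T_n A} \leq \frac{c}{4} \norm{A}$ in each of the cases
\begin{itemize}
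\item[(a)] $n > n_k$ and $A$ is supported in $\{i_1, \ldots, i_k\}^2$;
\item[(b)] $n \leq n_k$ and $A \in \mathcal{A}_{i_{k+1}}$.
\end{itemize}
Fix $N$. Let $A$ have the entry $1/(l - j)$ in position $(i_j, i_l)$ for $1 \leq j < l \leq N$, and zeros elsewhere. Given $n$, choose $k$ with $n_{k-1} < n \leq n_k$, and split $A = A' + A'' + A'''$ according to whether $l < k$, $j > k$, or $j \leq k \leq l$. The matrices $A'$ and $A''$ are compressions of $A$. By (a) for $k - 1$ and (b) for $k$, both $\norm{T_n A'}$ and $\norm{T_n A''}$ are at most $\frac{c}{4}\norm{A}$. Up to relabelling, $A'''$ is a rectangular block of the matrix with entries $1/(l - j)$ for $j \neq l$ and zero diagonal, so $\norm{A'''} \leq \pi$ by Hilbert's inequality. Taking the supremum over $n$ gives $c\norm{A} \leq \frac{c}{2}\norm{A} + \pi$, that is, $\norm{A} \leq 2\pi/c$. But testing $A$ on the constant vector supported in $\{i_1, \ldots, i_N\}$ yields
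\[
\norm{A} \geq \frac{1}{N} \sum_{d=1}^{N-1} \frac{N - d}{d} \geq \log N - 1,
\]
a contradiction for large $N$.
\end{proof}

\end{document}
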